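\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Special Moufang sets and the abelian root groups conjecture]{Special Moufang sets, chains of centralizers\\ and the abelian root groups conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The root groups of a special Moufang set are conjectured to be abelian. We consider special Moufang sets whose $\mu$-maps satisfy $\mu_a^4=1$, which include all those with periodic root groups. We prove that in this class
\begin{itemize}
\item the conjecture has no minimal counterexample;
\item the conjecture holds whenever the little projective group satisfies the minimal condition on centralizers;
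\item every counterexample contains one in which some $\mu$-map is an involution.
\end{itemize}
No congruence condition is imposed on the orders of the elements. The unrestricted conjecture is not settled here.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with the commutativity of the root groups of a special Moufang set. Such a Moufang set can be viewed as a group $U$ equipped with an inversion that is homogeneous of degree $-1$ and satisfies a form of Hua's identity, as the inversion of a Jordan division algebra does. The question is whether an inversion of this kind can exist on a non-abelian group.

Moufang sets were introduced by Tits \cite{Tits} as the rank one counterpart of Moufang buildings. De Medts and Weiss \cite{DW} attached a Moufang set to every quadratic Jordan division algebra. These examples are \emph{special}, a property studied for abstract rank one groups by Timmesfeld \cite{Tim}. Segev \cite{SeJ} proved that a proper Moufang set with abelian root groups is special. The converse statement, that special Moufang sets have abelian root groups, is the \emph{abelian root groups conjecture}, see \cite{DS2}. It has to be established before one can try to recover a Jordan algebra from the inversion, as is done in \cite{DS1,Gr}.

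The conjecture is known for finite Moufang sets, see \cite{SeF} for an elementary proof, and for solvable root groups \cite{SW}. De Medts, Segev and Tent \cite{DST} proved it when $U$ contains an involution, and also when all the $\mu$-maps are involutions. Segev proved it when $U$ contains an element of prime order $p\equiv 1 \pmod 4$ \cite{SeT}, and when the Hua subgroup contains an involution with finitely many fixed points \cite{SeA}. These results do not cover, for instance, infinite root groups of exponent $11$.

Our main result, Theorem \ref{T:main}, excludes a minimal counterexample among the special Moufang sets satisfying $\mu_a^4=1$ for all $a$. This identity is automatic when $U$ is periodic, whatever primes occur. The theorem provides the inductive step that is needed to exploit a chain condition. We deduce the conjecture for this class under the minimal condition on centralizers, and in particular when the Hua subgroup is linear (Theorem \ref{T:chain} and Corollary \ref{C:periodic}). Without a chain condition we obtain a reduction: it would suffice to prove the criterion of \cite{DST} with one involutory $\mu$-map in place of all of them (Theorem \ref{T:one}). We fall short of the full conjecture, and Remark \ref{R:left} records what remains.

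The proof studies the involutions $\zeta_a=\mu_a^2$ and their fixed groups. Three of its ingredients are borrowed. The identities for the $\mu$-maps come from \cite{DW,DS1,DST}. The decomposition of a uniquely $2$-divisible group under an involution is classical, see \cite{Gl}. The idea of attacking the conjecture through involutory automorphisms is Segev's \cite{SeT,SeA}. The new steps are the determination of the centralizers in $U$ (Proposition \ref{P:centralizer}) and the construction of an automorphism fixing two elements that do not commute (Lemma \ref{L:pair} and \S\ref{S:main}).

After fixing notation in \S\ref{S:notation}, we recall in \S\ref{S:objects} what is needed about Moufang sets and uniquely $2$-divisible groups. In \S\ref{S:axes} we analyse a hypothetical counterexample in which the non-trivial $\zeta_a$ have abelian fixed groups. The main theorem is stated and proved in \S\ref{S:main}, and its consequences are drawn in \S\ref{S:applications}.

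\section{Notation}\label{S:notation}

All groups, root groups included, are written multiplicatively, and $U^\#=U\setminus\{1\}$. Permutations act on the right and are written as exponents. For elements $x,y$ of one group we put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

If $S$ is a set of elements or of automorphisms of $U$, then $C_U(S)$ is the subgroup centralized by $S$. An automorphism \emph{inverts} $x$ if it sends $x$ to $x^{-1}$, and it inverts a subgroup if it inverts each of its elements. A group is \emph{uniquely $2$-divisible} if every element $x$ has exactly one square root, denoted by $x^{1/2}$.

\section{Moufang sets and their involutions}\label{S:objects}

\subsection{Special Moufang sets}

A \emph{Moufang set} is a set $X$ with $|X|\geq 3$, together with subgroups $U_x\leq \operatorname{Sym}(X)$ for $x\in X$, subject to two conditions. Each $U_x$ fixes $x$ and is regular on $X\setminus\{x\}$. Moreover $(U_x)^g=U_{x^g}$ for every $g$ in the \emph{little projective group} $G=\langle U_x: x\in X\rangle$.

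We identify $X$ with $U\cup\{\infty\}$, where $U$ is a group and $U_\infty$ consists of the right translations $\alpha_a:x\mapsto xa$. Thus $U_1$ is the root group at the identity element of $U$. For $a\in U^\#$, the \emph{$\mu$-map} $\mu_a$ is the unique element of $U_1\alpha_aU_1$ that interchanges $1$ and $\infty$. Put
$$
N=\langle \mu_a : a\in U^\#\rangle,\qquad H=\langle\mu_a\mu_b : a,b\in U^\#\rangle,\qquad \zeta_a=\mu_a^2 .
$$
The \emph{Hua subgroup} $H$ is the stabilizer of $1$ and $\infty$ in $G$, and it acts faithfully on $U$ by automorphisms. For $a,b\in U^\#$ and $h\in H$ one has
\begin{equation}\label{E:mu}
\mu_{a^{-1}}=\mu_a^{-1},\qquad \mu_{a^h}=(\mu_a)^h,\qquad \mu_{a^{\mu_b}}=(\mu_a^{-1})^{\mu_b}.
\end{equation}
For all this see \cite{DW,DS1,DS2}.

The Moufang set is \emph{special} if $(x^{-1})^{\mu_a}=(x^{\mu_a})^{-1}$ for all $a,x\in U^\#$. In this case $a^{\mu_a}=a^{-1}$, so $\zeta_a$ fixes $a$. We then define a permutation $Q_a$ of $U^\#$ by
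$$
Q_a(x)=(x^{\mu_a})^{-1}.
$$
It commutes with $x\mapsto x^{-1}$, and it satisfies $Q_a(a)=a$, $Q_a^{-1}=Q_{a^{-1}}$ and $Q_a(Q_a(x))=x^{\zeta_a}$.

\begin{ex}\label{Ex:sub}
\begin{enumerate}
\item The projective line over a field is a special Moufang set whose root group is the additive group of the field. In the notation of the field, $Q_a(x)=a^2/x$. For a Jordan division algebra, $Q_a(x)$ is the image of the Jordan inverse of $x$ under the quadratic operator of $a$.
\item In a special Moufang set, let $S\subset H$ and suppose that $V=C_U(S)\neq 1$. For $a\in V^\#$ the maps $\alpha_a$ and $\mu_a$ commute with $S$. They make $V\cup\{\infty\}$ a special Moufang set with root group $V$, whose $\mu$-maps are the restrictions of these $\mu_a$, see \cite{SeF,DS2}. We call $V$ a \emph{fixed subgroup}.
\end{enumerate}
\end{ex}

We shall use the following published results.

\begin{thm}\label{T:known}
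In a special Moufang set the following hold.
\begin{enumerate}
\item {\rm \cite{DST}} If $U$ contains an involution, then $U$ has exponent $2$.
\item {\rm \cite{DST}} The group $U$ is abelian if and only if $\zeta_a=1$ for all $a\in U^\#$.
\item {\rm \cite[Proposition 4.6]{DS1}} Every element of $U^\#$ has prime or infinite order. If $n\geq1$ and $x^n\neq 1$, then $x$ has a unique $n$-th root, and $Q_a(x^n)^n=Q_a(x)$ for all $a\in U^\#$.
\item {\rm \cite{SW}} Unless $U$ has exponent $2$, its only $H$-invariant subgroups are $1$ and $U$.
\item {\rm \cite[\S 4]{DS1}} If $a\in U^\#$ has finite order, then $\mu_a^4=1$.
\end{enumerate}
\end{thm}

By a \emph{counterexample} we mean a special Moufang set whose root group $U$ is not abelian. By (1), (3) and (4), the group $U$ is then uniquely $2$-divisible, perfect and centreless.

\subsection{Uniquely $2$-divisible groups}

The next lemma is classical in substance, compare \cite{Gl,SeA}.

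\begin{lemma}\label{L:polar}
Let $U$ be uniquely $2$-divisible, and let $\theta,\theta'$ be commuting automorphisms with $\theta^2=\theta'^2=1$.
\begin{enumerate}
\item Every subgroup $C_U(S)$ is closed under square roots. No element of $U^\#$ is conjugate to its inverse.
\item Every element of $U$ is a product $fb$, with $f$ fixed and $b$ inverted by $\theta$. In particular, if $C_U(\theta)=1$ then $\theta$ inverts $U$.
\item One has $U=C_U(\theta)\,C_U(\theta')\,C_U(\theta\theta')\,C_U(\theta')$.
\item If $C_U(\theta)=C_U(\theta')$, then $\theta=\theta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
An automorphism that fixes or inverts $x$ does the same to $x^{1/2}$. If $x^y=x^{-1}$, then $x$ commutes with $y^2$, hence with $y$, and so $x=1$. This proves (1).

For (2), given $x$, put $b=((x^\theta)^{-1}x)^{1/2}$. Then $\theta$ inverts $b$ and fixes $xb^{-1}$.

Now let $b$ be inverted by $\theta$, and put $b'=b^{\theta'}$. The equation $mb^{-1}m=b'$ has a unique solution $m$, since it reads $(mb^{-1})^2=b'b^{-1}$. It is also equivalent to $mb'^{-1}m=b$. By uniqueness, $\theta'$ fixes $m$ and $\theta$ inverts $m$. Put $n=m^{1/2}$. Both $\theta$ and $\theta'$ invert $y=n^{-1}bn^{-1}$, and $b=nyn$. Together with (2) this gives (3).

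Under the hypothesis of (4) we get $m=1$, so $b'=b^{-1}$. Hence $\theta=\theta'$ by (2).
\end{proof}

\begin{lemma}\label{L:four}
In a counterexample, let $\theta_1,\theta_2,\theta_3$ be the involutions of a four-subgroup of $H$, and suppose that the three groups $C_U(\theta_i)$ are abelian. Then, for $i\neq j$, one has $C_U(\theta_i)\cap C_U(\theta_j)=1$ and $\theta_i$ inverts $C_U(\theta_j)$.
\end{lemma}

\begin{proof}
An element of the intersection lies in all three groups. These are abelian and generate $U$ by Lemma \ref{L:polar}(3). So the element is central, hence trivial. Now apply Lemma \ref{L:polar}(2) to $\theta_i$ acting on $C_U(\theta_j)$.
\end{proof}

\subsection{Identities for the $\mu$-maps}

The next two lemmas belong to the known theory of special Moufang sets, see \cite{DS1,DST,DS2}. We prove them in our notation, since the order of the factors will matter.

\begin{lemma}\label{L:identities}
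In a special Moufang set, let $a,c\in U^\#$ with $ca\neq1$. Then
\begin{align}
Q_{ca}(c)&=a\,Q_a(c)\,ca, \label{E:left}\\
Q_{ac}^{-1}(c)&=ac\,Q_a^{-1}(c)\,a, \label{E:right}\\
(ac)^{\mu_a}\,\big(Q_a^{-1}(c)\,a\big)^{\mu_a}&=a^{\mu_a}. \label{E:hua}
\end{align}
If $U$ is uniquely $2$-divisible, then $\zeta_{a^2}=\zeta_a$.
\end{lemma}

\begin{proof}
Put $\gamma_a=(\alpha_a)^{\mu_a}\in U_1$. It sends $a$ to $\infty$ and $\infty$ to $a^{-1}$, and either property determines it within $U_1$. Hence $\mu_a=\gamma_a\alpha_a\gamma_a$. Since $\zeta_a$ commutes with $\alpha_a$, conjugation by $\mu_a$ interchanges $\alpha_a$ and $\gamma_a$. Therefore
\begin{equation}\label{E:braid}
\mu_a=\gamma_a\alpha_a\gamma_a=\alpha_a\gamma_a\alpha_a .
\end{equation}
For $x\in U^\#$ with $x\neq a$, this gives
$$
x^{\gamma_a}=\big(x^{\mu_a^{-1}}a\big)^{\mu_a}=(xa^{-1})^{\mu_a}a^{-1}.
$$
The case $x=c^{-1}$ is \eqref{E:hua}.

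Every non-trivial $\gamma\in U_1$ equals $\gamma_e$ for some $e$. So the images of $\infty$ under $\gamma$ and $\gamma^{-1}$ are inverse to each other in $U$. Take $\gamma=\gamma_b^{-1}\gamma_a$ with $b=ca$. We get $b^{\gamma_a}a^{\gamma_b}=1$, that is,
$$
Q_a(c)^{-1}a^{-1}\,Q_b(c)\,b^{-1}=1.
$$
This is \eqref{E:left}. Replacing $a,c$ by their inverses and inverting both sides gives \eqref{E:right}.

Finally, \eqref{E:braid} implies $\zeta_a=(\alpha_a^2\gamma_a)^2=(\alpha_a\gamma_a^2)^2$. By Theorem \ref{T:known}(3), the element $(\alpha_{a^{1/2}})^{\mu_a}$ of $U_1$ sends $\infty$ to $a^{-2}$, so it equals $\gamma_{a^2}$. Thus $\gamma_{a^2}^2=\gamma_a$, and
$$
\zeta_{a^2}=(\alpha_{a^2}\gamma_{a^2}^2)^2=(\alpha_a^2\gamma_a)^2=\zeta_a. \qedhere
$$
\end{proof}

\begin{lemma}\label{L:unique}
Suppose that $U$ is uniquely $2$-divisible, and let $b,c\in U^\#$. If $\mu_b=\mu_c^{\pm1}$, or if $Q_b(c)=c$, then $b=c^{\pm1}$.
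\end{lemma}

\begin{proof}
Suppose first that $Q_b(c)=c$ and $Q_c(b)=b$, with $b\neq c^{\pm1}$. Let $R,S,R',S'$ be the images under $\mu_b$ of $bc$, $cb$, $bc^{-1}$, $c^{-1}b$. By \eqref{E:hua},
$$
RS=R'S'=b^{-1}.
$$
Write the same two relations with $b$ and $c$ interchanged, and apply the automorphism $\mu_c^{-1}\mu_b$ to them. This gives $SR=c^{-1}$ and $S'R'=c$. So both $c$ and $c^{-1}$ are conjugate to $b^{-1}$, contrary to Lemma \ref{L:polar}(1). In particular, the lemma holds when $\mu_b=\mu_c^{\pm1}$.

Now assume only that $Q_b(c)=c$ and $b\neq c^{\pm1}$. By \eqref{E:mu}, the maps $\mu_b$ and $\mu_c$ commute, and hence $\mu_{b^{\mu_c}}=\mu_b^{-1}$. By the first paragraph $Q_c(b)=b^{\pm1}$, and the sign must be negative. Then \eqref{E:right} gives $Q_{cb}^{-1}(b)=c^2$, so $Q_{cb}(c)=b^2$. On the other hand \eqref{E:left} gives $Q_{cb}(c)=bc^2b$. Thus $c^2=1$, a contradiction.
\end{proof}

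\section{Counterexamples with abelian axes}\label{S:axes}

We call $a\in U^\#$ \emph{twisted} if $\zeta_a\neq1$, and \emph{untwisted} otherwise. The \emph{axis} of a twisted element $a$ is the subgroup $A_a=C_U(\zeta_a)$, which contains $a$. Throughout this section we make the following assumption.
\begin{equation}\label{E:star}\tag{$*$}
\text{\it The Moufang set is a counterexample, $\mu_a^4=1$ for all $a\in U^\#$, and every axis is abelian.}
\end{equation}
Twisted elements exist by Theorem \ref{T:known}(2). Since $\zeta_a^2=1$, formula \eqref{E:mu} gives
$$
\zeta_{a^{-1}}=\zeta_a \qquad\text{and}\qquad \zeta_{a^\nu}=(\zeta_a)^\nu\quad\text{for }\nu\in N.
$$
So twistedness is preserved by $N$, by inversion and by the maps $Q_b$. By Lemma \ref{L:identities} it is also preserved by squaring.

\subsection{Pairs of axes}

\begin{lemma}\label{L:axes}
Let $c$ be twisted.
\begin{enumerate}
\item If $f\in A_c$ is twisted, then $\zeta_f=\zeta_c$.
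\item Let $a\neq 1$ be inverted by $\zeta_c$, and put $g=Q_a(c)$. Then
$$
\zeta_g=(\zeta_c)^{\mu_a}=\zeta_c\zeta_a .
$$
If $a$ is untwisted, then $g\in A_c$. If $a$ is twisted, then $\{1,\zeta_a,\zeta_c,\zeta_g\}$ is a four-group, the three axes meet pairwise trivially, and each of the three involutions inverts the other two axes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Theorem \ref{T:known}(2) to the Moufang set $A_c\cup\{\infty\}$. It shows that $\zeta_f$ centralizes $A_c$, so $A_c\subset A_f$. In particular $c\in A_f$, and by symmetry $A_c=A_f$. The involution $\zeta_c$ fixes $f$, so it commutes with $\zeta_f$. Now use Lemma \ref{L:polar}(4).

(2) By \eqref{E:mu}, conjugation by $\zeta_c$ inverts $\mu_a$. This gives the formula. If $a$ is untwisted, then $\zeta_g=\zeta_c$, so $g\in A_c$. If $a$ is twisted, the product of the involutions $\zeta_c$ and $\zeta_a$ is an involution, and Lemma \ref{L:four} applies.
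\end{proof}

\subsection{Axes are centralizers}

Conjugation in $U$ is not known to respect the Moufang set, so it is not clear a priori how it acts on the axes. The next proposition resolves this.

\begin{prop}\label{P:centralizer}
If $c$ is twisted, then $C_U(c)=A_c$.
\end{prop}

\begin{proof}
Since $A_c$ is abelian, $A_c\subset C_U(c)$. The group $C_U(c)$ is uniquely $2$-divisible and invariant under $\zeta_c$. If it is larger than $A_c$, then by Lemma \ref{L:polar}(2) it contains an element $a\neq1$ inverted by $\zeta_c$. Such an $a$ is not a power of $c$. Put $y=ac=ca$.

\smallskip
\emph{Step 1: $\zeta_y$ fixes neither $a$ nor $c$.}
Put $r=Q_c(a)$. Since $\zeta_c$ inverts $a$, we have $Q_c^{-1}(a)=r^{-1}$. By \eqref{E:left} and \eqref{E:right},
$$
Q_y(a)=c\,r\,ac,\qquad Q_y^{-1}(a)=ca\,r^{-1}c .
$$
These elements differ, because $r$ is not conjugate to its inverse. So $\zeta_y$ moves $a$. As it fixes $y$, it also moves $c$. In particular $y$ is twisted.

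\smallskip
\emph{Step 2: $a$ is twisted.}
Put $g=Q_a(c)$. If $a$ were untwisted, then $g=Q_a^{-1}(c)$ would lie in the abelian group $A_c$. We would get $Q_y(c)=agca=acga=Q_y^{-1}(c)$, contrary to Step 1.

By Lemma \ref{L:axes}(2), each of $\zeta_a,\zeta_c,\zeta_g$ now fixes its own element among $a,c,g$ and inverts the other two. In particular the situation is symmetric in $a$ and $c$.

\smallskip
\emph{Step 3: $c^{\zeta_y}=c^g$.}
The involution $\zeta_g$ inverts the twisted element $y$. Hence $\zeta_y$ inverts $g$, by Lemma \ref{L:axes}(2). Since $Q_a^{-1}(c)=g^{-1}$, we have
$$
Q_y(c)=agy,\qquad Q_y^{-1}(c)=yg^{-1}a.
$$
The automorphism $\zeta_y$ sends the second element to the first, so $yg\,a^{\zeta_y}=agy$. Thus $a^{\zeta_y}=g^{-1}c^{-1}gy$, and $c^{\zeta_y}=y\,(a^{\zeta_y})^{-1}=c^g$.

\smallskip
\emph{Step 4: $w=[g,y]$ commutes with $a$, $c$ and $g$.}
Put $u=g^{1/2}=Q_a(c^2)$. Apply \eqref{E:left} to the factorizations $c^2\cdot a$ and $c\cdot y$ of $c^2a$:
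$$
Q_{c^2a}(c^2)=a\,u\,c^2a,\qquad Q_{c^2a}(c)=y\,(agy)\,c^2a .
$$
The second element is the square of the first. Cancelling $a$ on the left and $c^2a$ on the right gives $uy^2u=yu^2y$, that is,
$$
u^y\,u^{y^{-1}}=u^2 .
$$
Applying $\zeta_g$, which fixes $u$ and inverts $y$, gives $u^{y^{-1}}u^y=u^2$. So $u^y$ and $u^{y^{-1}}$ commute with each other and with their product $g$. It follows that $w$ commutes with $g$ and that $g^yg^{y^{-1}}=g^2$. Hence $g^{y^{-1}}=gw^{-1}$, and conjugating this by $y$ yields $w^y=w$. Consequently $y^g=yw^{-1}$ and $y^{g^{-1}}=yw$.

By Step 3, the element $c^g$ commutes with $y^{\zeta_y}=y$. So $c$ commutes with $y^{g^{-1}}$, and therefore with $w$. Then $a=yc^{-1}$ commutes with $w$ too.

\smallskip
\emph{Step 5: the contradiction.}
Put $y'=y^{\zeta_a}=ac^{-1}$ and $w'=w^{\zeta_a}$. The element $w'$ also commutes with $a,c,g$. Applying $\zeta_a$ to $y^{g^{-1}}=yw$ gives $y'^{\,g}=y'w'$. Since $c^2=yy'^{-1}$, we get
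$$
(c^2)^g=c^2w^{-1}w'^{-1}.
$$
Taking square roots, $c^g=ct$, where $t$ commutes with $a,c,g$. Then $t^{\zeta_a}=[c^{-1},g^{-1}]=[c,g]=t$. With Step 3 this shows
$$
c^{\zeta_y}=ct,\qquad t\in A_a .
$$
By symmetry $a^{\zeta_y}=at'$, where $t'\in A_c$ commutes with $a$ and $c$. Since $\zeta_y$ fixes $ac$, we have $t't=1$. So $t\in A_a\cap A_c=1$, and $\zeta_y$ fixes $c$. This contradicts Step 1.
\end{proof}

\subsection{Untwisted elements}

\begin{prop}\label{P:untwisted}
There are a twisted element $c$ and an untwisted element $b$ such that $\zeta_c$ inverts $b$.
\end{prop}

\begin{proof}
Suppose not. Choose a twisted $c$ and, by Lemma \ref{L:polar}(2), an element $b\neq1$ inverted by $\zeta_c$. Then $b$ is twisted. Put $g=Q_b(c)$, so that Lemma \ref{L:axes}(2) applies to the axes $A_b,A_c,A_g$. Each non-trivial element of these axes is inverted by one of $\zeta_b,\zeta_c,\zeta_g$, and hence is twisted.

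If the three axes had order $3$, then $U$ would have odd order at most $81$ by Lemma \ref{L:polar}(3). It would be solvable, whereas it is perfect. After permuting $b,c,g$ we may therefore choose $f\in A_c^\#$ with $f\neq c^{\pm1}$. Put
$$
k=\mu_c^{-1}\mu_f\in H .
$$
The automorphism $k$ normalizes $A_c$. Moreover $c^k=Q_f(c)\neq c$ by Lemma \ref{L:unique}. So $e=c^kc^{-1}$ is a non-trivial element of $A_c$.

Let $x\neq1$ be any element inverted by $\zeta_c$. It is twisted, so $\zeta_x$ inverts $A_c$. By Lemma \ref{L:axes} we have $\zeta_f=\zeta_c$, and conjugation by either $\mu_c^{-1}$ or $\mu_f$ interchanges $\zeta_x$ and $\zeta_x\zeta_c$. Hence $k$ commutes with $\zeta_x$. By Proposition \ref{P:centralizer}, it normalizes $A_x=C_U(x)$.

Apply this to $x=b$ and to $x=b^c$, whose centralizers are $A_b$ and $(A_b)^c$. We obtain $(A_b)^{c^k}=(A_b)^c$, so $e$ normalizes $A_b$. Now $\zeta_b$ fixes $b$ and $b^e$, and it inverts $e$. Therefore $b^e=b^{e^{-1}}$, and $e$ commutes with $b$. Thus $e\in A_b\cap A_c=1$, a contradiction.
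\end{proof}

We now attach two further elements to such a pair.

\begin{lemma}\label{L:pair}
Let $c$ be twisted, and let $b$ be untwisted and inverted by $z=\zeta_c$. Put
$$
g=Q_b(c)\in A_c,\qquad F=Q_{cb}(c^2),\qquad P=cbF^{-1}.
$$
Then:
\begin{enumerate}
\item $F^2=bgcb$ and $P^{-1}=c^{-1}bF^z$;
\item $P^zP=PP^z=cg^{-1}\neq1$;
\item $Q_P(F^z)=F$ and $Q_{P^z}(F)=F^z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=c^{-1}b$ and $y=cb=c^2x$. Both are non-trivial, since $b\neq c^{\pm1}$. By \eqref{E:left},
$$
F^2=Q_y(c)=bgcb,\qquad Q_x(c^{-1})=bg^{-1}c^{-1}b .
$$
The elements $c$ and $g$ commute and are fixed by $z$. Hence $Q_x(c)=b^{-1}cgb^{-1}=(F^2)^z$, and so $Q_x(c^2)=F^z$. Applying \eqref{E:left} to $y=c^2\cdot x$ gives
\begin{equation}\label{E:F}
F=x\,F^z\,y .
\end{equation}
Thus $P^{-1}=Fy^{-1}=xF^z$, which proves (1).

From $(F^z)^2=b^{-1}cgb^{-1}$ we get $b^{-1}(F^z)^{-1}=(cg)^{-1}bF^z$. Hence
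$$
P^z=cb^{-1}(F^z)^{-1}=g^{-1}bF^z=cg^{-1}P^{-1}.
$$
So $P^zP=cg^{-1}$, and applying $z$ gives $PP^z=cg^{-1}$. This element is non-trivial by Lemma \ref{L:unique}. This proves (2), and shows that $P\neq 1$.

Finally, \eqref{E:right} and \eqref{E:F} give
$$
Q_P(F^z)=Q_{xF^z}^{-1}(F^z)=xF^z\,Q_x^{-1}(F^z)\,x=xF^zc^2x=F .
$$
The other formula in (3) is the image of this one under $z$.
\end{proof}

\section{Statement and proof of the main theorem}\label{S:main}

\begin{thm}\label{T:main}
Consider a special Moufang set in which $\mu_a^4=1$ for all $a\in U^\#$. If $C_U(h)$ is abelian for every $h\in H\setminus\{1\}$, then $U$ is abelian.

Equivalently, every counterexample satisfying $\mu_a^4=1$ for all $a$ has a proper fixed subgroup that is again the root group of a counterexample.
\end{thm}

\begin{proof}
Suppose that $U$ is not abelian. Then \eqref{E:star} holds. We begin with the following claim, in which $z=\zeta_c$ for some twisted $c$.
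\begin{equation}\label{E:claim}
\text{\it If $x$ is twisted and commutes with $x^z$, then $x^z=x^{\pm1}$.}
\end{equation}
Indeed, $x^z\in A_x$ by Proposition \ref{P:centralizer}. So $(\zeta_x)^z=\zeta_x$ by Lemma \ref{L:axes}(1). If $\zeta_x=z$, then $z$ fixes $x$. Otherwise $z$ and $\zeta_x$ generate a four-group. By our hypothesis Lemma \ref{L:four} applies to it, and $z$ inverts $x$.

Now take $c,b$ as in Proposition \ref{P:untwisted}, and $z,g,F,P$ as in Lemma \ref{L:pair}. The element $F=Q_{cb}(c^2)$ is twisted.

\smallskip
\emph{The elements $F$ and $F^z$ do not commute.}
By \eqref{E:claim} it suffices to exclude $F^z=F^{\pm1}$. If $F^z=F$, then $F$ commutes with $c$, and \eqref{E:F} reads $cF=b(cF)b$. So $b$ is conjugate to its inverse, which is impossible. If $F^z=F^{-1}$, then $P^{-1}=c^{-2}P$ by Lemma \ref{L:pair}(1). So $P=c$ and $F=b$, although $F$ is twisted and $b$ is not.

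\smallskip
\emph{One has $P^z\neq P^{\pm1}$.}
Lemma \ref{L:pair}(2) excludes $P^z=P^{-1}$. Suppose that $P^z=P$. Then $P\in A_c$ and $P^2=cg^{-1}$. The element $e=P^{-1}c$ of $A_c$ satisfies $e^2=gc$ and $F=eb$. The relation $F^2=bgcb$ becomes $ebeb=be^2b$, so $e$ commutes with $b$. But then $F=eb$ commutes with $F^z=eb^{-1}$, which has just been ruled out.

\smallskip
By Lemma \ref{L:pair}(2), the element $P$ commutes with $P^z$. Hence $P$ is untwisted by \eqref{E:claim}, and so is $P^z$. Thus $Q_P$ and $Q_{P^z}$ are involutions. By Lemma \ref{L:pair}(3), each of them interchanges $F$ and $F^z$. Consequently
$$
h=\mu_P\,\mu_{P^z}\in H
$$
fixes both $F$ and $F^z$, so $C_U(h)$ is not abelian. However $h\neq1$ by Lemma \ref{L:unique}, because $P^z\neq P^{\pm1}$. This contradicts the hypothesis.
\end{proof}

\section{Consequences}\label{S:applications}

\subsection{Chain conditions}

A group satisfies the \emph{minimal condition on centralizers} if it has no infinite strictly descending chain of centralizers of subsets. Taking centralizers reverses such chains, so it is equivalent to forbid ascending ones. The condition passes to subgroups, and it holds in every linear group over a field, see \cite{Bryant}.

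\begin{thm}\label{T:chain}
Consider a special Moufang set in which $\mu_a^4=1$ for all $a\in U^\#$. Each of the following conditions implies that $U$ is abelian:
\begin{enumerate}
\item[{\rm(i)}] the fixed subgroups of $U$ satisfy the descending chain condition;
\item[{\rm(ii)}] the group $N$ satisfies the minimal condition on centralizers.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $U$ is not abelian, and let $V=C_U(S)$ be a non-abelian fixed subgroup. By Example \ref{Ex:sub}(2), Theorem \ref{T:main} applies to $V\cup\{\infty\}$, and the Hua subgroup of this Moufang set is induced by elements of $H$. So there is an $h\in H$ such that $C_U(S\cup\{h\})$ is a proper non-abelian subgroup of $V$. Repeating this gives an infinite chain
$$
U=V_0\supsetneq V_1\supsetneq V_2\supsetneq\cdots
$$
of non-abelian fixed subgroups. Thus (i) fails.

Since $V_i=C_U(C_H(V_i))$, the groups $C_H(V_i)$ increase strictly. Put $M_i=\{\mu_a:a\in V_i^\#\}$. We claim that
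$$
C_H(V_i)=H\cap C_N(M_i).
$$
One inclusion follows from \eqref{E:mu}. For the other, let $h\in H$ centralize $M_i$. By Lemma \ref{L:unique}, it fixes or inverts each element of $V_i$. It cannot invert them all, because $V_i$ is not abelian. So it fixes some $f\in V_i^\#$. If it inverted some $b\in V_i^\#$, we would have $fb^{-1}=(fb)^{\pm1}$. This says that $b^2=1$ or that $f$ is conjugate to its inverse, and both are impossible. So $h$ centralizes $V_i$.

The centralizers $C_N(M_i)$ therefore increase strictly, and (ii) fails.
\end{proof}

\begin{coro}\label{C:periodic}
Consider a special Moufang set with periodic root groups. Suppose that its little projective group satisfies the minimal condition on centralizers, or that its Hua subgroup is isomorphic to a linear group over some field. Then its root groups are elementary abelian.
\end{coro}

\begin{proof}
If $H$ is linear, then so is $N$, in which $H$ has index $2$. So condition (ii) above holds in both cases, and $U$ is abelian by Theorems \ref{T:known}(5) and \ref{T:chain}. Its non-trivial elements have prime order by Theorem \ref{T:known}(3), so it is elementary abelian.
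\end{proof}

\subsection{A single involutory $\mu$-map}

Our last result needs no chain condition.

\begin{thm}\label{T:one}
Consider a counterexample in which $\mu_a^4=1$ for all $a\in U^\#$. There is an element $c\in U^\#$ such that $V=C_U(\mu_c^2)$ is not abelian. Thus $V\cup\{\infty\}$ is a counterexample on which $\mu_c$ acts as an involution.

In particular, the following assertions are equivalent:
\begin{enumerate}
\item[{\rm(i)}] every special Moufang set with periodic root groups has abelian root groups;
\item[{\rm(ii)}] every special Moufang set with periodic root groups and at least one involutory $\mu$-map has abelian root groups.
\end{enumerate}
\end{thm}

\begin{proof}
If every $C_U(\mu_c^2)$ were abelian, then \eqref{E:star} would hold and every element of $U^\#$ would be twisted. This contradicts Proposition \ref{P:untwisted}. The equivalence follows from Theorem \ref{T:known}(5).
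\end{proof}

\begin{rem}\label{R:left}
Two kinds of counterexample escape these arguments. In the first, some element of infinite order has $\mu_a^4\neq1$, and the involutions on which the proof relies may be missing. In the second, $\mu_a^4=1$ for all $a$, and there is an infinite strictly descending chain of non-abelian fixed subgroups. We do not know whether either kind exists.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bryant} R. M. Bryant, \emph{Groups with the minimal condition on centralizers}, J. Algebra \textbf{60} (1979), 371--383.

\bibitem{DS1} T. De Medts, Y. Segev, \emph{Identities in Moufang sets}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5831--5852.

\bibitem{DS2} T. De Medts, Y. Segev, \emph{A course on Moufang sets}, Innov. Incidence Geom. \textbf{9} (2009), 79--122.

\bibitem{DST} T. De Medts, Y. Segev, K. Tent, \emph{Special Moufang sets, their root groups and their $\mu$-maps}, Proc. London Math. Soc. (3) \textbf{96} (2008), 767--791.

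\bibitem{DW} T. De Medts, R. M. Weiss, \emph{Moufang sets and Jordan division algebras}, Math. Ann. \textbf{335} (2006), 415--433.

\bibitem{Gl} G. Glauberman, \emph{On loops of odd order}, J. Algebra \textbf{1} (1964), 374--396.

\bibitem{Gr} M. Gr\"uninger, \emph{Special Moufang sets of finite dimension}, arXiv:2409.07445.

\bibitem{SeF} Y. Segev, \emph{Finite special Moufang sets of odd characteristic}, Commun. Contemp. Math. \textbf{10} (2008), 455--475.

\bibitem{SeJ} Y. Segev, \emph{Proper Moufang sets with abelian root groups are special}, J. Amer. Math. Soc. \textbf{22} (2009), 889--908.

\bibitem{SeT} Y. Segev, \emph{Toward the abelian root groups conjecture for special Moufang sets}, Adv. Math. \textbf{223} (2010), 1545--1554.

\bibitem{SeA} Y. Segev, \emph{Almost regular involutory automorphisms of uniquely $2$-divisible groups}, Proc. Amer. Math. Soc. \textbf{139} (2011), 3445--3450.

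\bibitem{SW} Y. Segev, R. M. Weiss, \emph{On the action of the Hua subgroups in special Moufang sets}, Math. Proc. Cambridge Philos. Soc. \textbf{144} (2008), 77--84.

\bibitem{Tim} F. G. Timmesfeld, \emph{Abstract root subgroups and simple groups of Lie type}, Monographs in Mathematics 95, Birkh\"auser, Basel, 2001.

\bibitem{Tits} J. Tits, \emph{Twin buildings and groups of Kac--Moody type}, in: Groups, combinatorics \& geometry (Durham, 1990), London Math. Soc. Lecture Note Ser. 165, Cambridge Univ. Press, 1992, 249--286.

\end{thebibliography}

\end{document}
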